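\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\LR}{\mathrm{LR}}

\title[Optimal conditions for linear response]{Optimal conditions for time-dependent linear response in Markov jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Markov jump process on a general state space whose jump rates are multiplied by $e^{\la g(s,x,y)}$ during a finite time interval. Faggionato and Silvestri proved linear response for all path functionals in $L^p$, $p>1$, when $g$ is bounded and satisfies an exponential moment condition. We remove the boundedness assumption and find the weakest condition on $|g|$ under which their conclusion holds. For unbounded $g$ a critical value of $p$ appears, which we identify. For bounded $g$ the condition is that the predictable quadratic variation of the response martingale has an exponential moment. This is equivalent to non-explosion and linear response under every bounded time modulation of $g$, and also to analyticity of the response. We further give necessary and sufficient conditions for a single bounded perturbation and for bounded functionals. As an application we obtain linear response in the oscillatory steady state on countable state spaces, without a spectral gap.
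\end{abstract}

\maketitle

\section{Introduction}

Linear response describes, to first order, how the averages of a random system change when its dynamics is weakly perturbed. For Markov jump processes with unbounded rates it cannot be taken for granted, since an arbitrarily weak perturbation may cause explosion or make a finite average infinite. We take a non-explosive process $X$ with transition kernel $r(x,dy)$ and initial law $\nu$, observed in $[0,t]$, and we replace the kernel by $e^{\la g(s,x,y)}r(x,dy)$. Our aim is to determine when linear response takes place.

The most general result we know in this setting is due to Faggionato and Silvestri \cite[Theorem~2.5, Proposition~3.1, Theorem~3.5]{FS}. They assume that $g$ is bounded and that, for some $\theta>0$,
\begin{equation}\label{old}
\E\Big[\exp\Big\{\theta\int_0^t ds\int_\cX |g(s,X_s,y)|\,r(X_s,dy)\Big\}\Big]<\infty .
\end{equation}
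They deduce non-explosion for small $\la$ and a response formula for every path functional in $L^p$, $p>1$. Exponential moments of the number of jumps, or of the integrated rates, also appear as sufficient conditions in sensitivity analysis \cite{GL,WR}. Related results are the expansions for Poisson processes in \cite{La} and the study of local regularity of statistical models of jump processes in \cite{Je}. Non-explosion alone can be obtained from Novikov-type criteria \cite{LM}, whose constants are shown in \cite{So} to be optimal by means of examples. Here we look for conditions which are necessary for each given process.

We now describe our results. Two quantities, both depending only on $|g|$ and on the unperturbed process, govern the problem. The first is the sum $S$ of $\min\{g^2,|g|\}$ over the jumps of $X$. The second is an exponent $q_*\le\infty$, which measures the exponential integrability of the integrated rate of the jumps where $|g|$ is large. Let $p,q\in(1,\infty)$ be conjugate. If $S$ has an exponential moment and $q<q_*$, then the conclusions of \cite{FS} hold for all functionals in $L^p$, with expansions of every order (Theorem~\ref{suff}). If $S$ has no exponential moment, or if $q>q_*$, then for a generic choice of the signs of $g$ some functional in $L^p$ has an unbounded perturbed mean as $\la\to0$ (Theorem~\ref{nec}). Condition \eqref{old} is a condition on $|g|$, and we thus obtain the weakest condition on $|g|$ which can replace it (Corollary~\ref{exact}). It covers, for example, Mott variable-range hopping in a time-dependent uniform field, where both $g$ and the rates are unbounded.

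For bounded $g$ one has $q_*=\infty$, and more can be said. The condition on $S$ is already forced by modulating $g$ in time only, and it is equivalent to analyticity of the response to $g$ itself (Theorem~\ref{bdd}). We also characterize the conclusion of \cite{FS} for one fixed bounded $g$, with no change of signs (Theorem~\ref{single}). The case $p=\infty$ has a different answer, in which a moment of order $1/2$ replaces the exponential moment (Theorem~\ref{infty}). Finally we treat the oscillatory steady state, studied in \cite{FS} for finite state spaces, on countable state spaces (Theorem~\ref{oss}).

Our converse statements concern the whole class $L^p$, and do not exclude linear response for a particular observable. Moreover, when $q_*$ is finite, the two quantities above do not decide the borderline case $q=q_*$. We show by examples that both behaviors occur there.

As in \cite{FS}, we work with the density of the perturbed law. The converse results combine two ideas. A Baire category argument, in the style of Saks' proof of the Vitali--Hahn--Saks theorem, makes the bounds on the density uniform in the signs of $g$. We then switch the signs rapidly and at random, as in the chattering constructions of control theory, with a bias which leaves the averaged rates unchanged. In the limit, the moments of the density bound an exponential moment of $S$ under the unperturbed law.

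\medskip
\noindent{\bf Outline of the paper}: Section~\ref{s:model} fixes the setting. The results on a finite time interval are stated in Section~\ref{s:results} and the one on the oscillatory steady state in Section~\ref{s:oss}. Section~\ref{s:ex} contains examples and Section~\ref{s:sc} the tools from stochastic calculus. The proofs are given in Sections~\ref{s:suff}--\ref{s:ossproof}.

\section{Markov jump processes and their perturbations}\label{s:model}

\subsection{The unperturbed process}
Let $\cX$ be a measurable space with measurable singletons, and let $r(x,dy)$ be a kernel with $r(x,\{x\})=0$ and $\hat r(x):=r(x,\cX)<\infty$. Absorbing states are allowed. Let $X$ be the associated Markov jump process with initial law $\nu$, which we assume a.s.\ not to explode. We write $\PP=\PP_\nu$ and $\E=\E_\nu$ for its law and expectation, and $\|\cdot\|_p$ for the norm of $L^p=L^p(\PP)$. We fix $t>0$. A \emph{functional} is a measurable function of a path on $[0,t]$ with finitely many jumps, that is, of its jump times and of the states it visits. The letters $p,q$ always denote conjugate exponents.

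For a measurable $\alpha:[0,t]\times\cX\times\cX\to\R$ we set, whenever the integrals exist, $\alpha_r(s,x):=\int\alpha(s,x,y)r(x,dy)$ and
\begin{gather*}
N_s(\alpha):=\sum_{u\in(0,s]:\,X_{u-}\ne X_u}\alpha(u,X_{u-},X_u),\qquad
\La_s(\alpha):=\int_0^s\alpha_r(u,X_u)\,du,\\
G_s(\alpha):=N_s(\alpha)-\La_s(\alpha).
\end{gather*}

\subsection{The perturbed process}
We fix a measurable $g:[0,t]\times\cX\times\cX\to\R$, not necessarily bounded. For the perturbed processes to be defined, we assume that for some $\la_0>0$
\begin{equation}\label{standing}
\int_0^t\big(e^{\la_0|g|}\big)_r(s,x)\,ds<\infty\qquad\text{for each }x\in\cX .
\end{equation}
No uniformity in $x$ is required, and for bounded $g$ any $\la_0$ will do.

For a measurable $k$ with $|k|\le\la_0|g|$, let $X^k$ be the jump process with initial law $\nu$ and kernel $e^{k(s,x,y)}r(x,dy)$. We denote by $\E^k[F]=\E^k_\nu[F]$ the expectation of $F(X^k)$ on the event that $X^k$ does not explode in $[0,t]$. Comparing the laws of the paths with a given number of jumps, one obtains the Girsanov formula
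\begin{equation}\label{girs}
\E^k[F]=\E[F\,Z_t(k)],\qquad Z_s(k):=\exp\{N_s(k)-\La_s(e^k-1)\}.
\end{equation}
We call $X^k$ \emph{non-explosive} if a.s.\ it does not explode in $[0,t]$, that is, if $\E[Z_t(k)]=1$.

\subsection{Exponential moments and the critical exponent}
A random variable $Y\ge0$ \emph{has an exponential moment} if $\E[e^{\theta Y}]<\infty$ for some $\theta>0$. This property is preserved by finite sums.

\begin{Definition}
We set $S:=N_t(g^2\wedge|g|)$ and
\[
q_*:=\sup\Big\{\gamma\ge0:\ \E\big[\exp\{\gamma\La_t(\one_{\{|g|>M\}})\}\big]<\infty\text{ for some }M<\infty\Big\}.
\]
We also set $V_s:=\La_s(g^2)$, the predictable quadratic variation of $G(g)$.
\end{Definition}

\begin{Remark}\label{compare}
If $g$ is bounded, then $q_*=\infty$, and by Lemma~\ref{NL} below $S$ has an exponential moment if and only if $V_t$ does. As $V_t\le\|g\|_\infty\La_t(|g|)$, this follows from \eqref{old}. The converse is false, see Section~\ref{ex:bd}.
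\end{Remark}

\section{Linear response on a finite time interval}\label{s:results}

\begin{Definition}
Let $|h|\le|g|$ and $p\in(1,\infty]$. We say that $h$ has property $\LR(p)$ if, for every functional $F\in L^p$, the map $\la\mapsto\E^{\la h}[F]$ is well defined and finite in a two-sided neighborhood of $0$ and is differentiable at $0$.
\end{Definition}

\subsection{Functionals in $L^p$}

\begin{Theorem}\label{suff}
Suppose that $S$ has an exponential moment and that $1<q<q_*$. For every integer $n\ge1$ there are $\eps,C>0$ such that, whenever $|h|\le|g|$ and $|\la|\le\eps$, the process $X^{\la h}$ is non-explosive and
\begin{equation}\label{taylor}
\Big\|Z_t(\la h)-\sum_{j=0}^{n-1}\frac{\la^j}{j!}\,\partial^j_{\la=0}Z_t(\la h)\Big\|_q\le C|\la|^n .
\end{equation}
The process $G(h)$ is a martingale with finite moments of all orders, $h$ has property $\LR(p)$, and
\begin{equation}\label{resp}
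\partial_{\la=0}\E^{\la h}[F]=\E[F\,G_t(h)]\qquad\text{for all }F\in L^p .
\end{equation}
In particular:
\begin{itemize}
\item[(1)] if $v(X_t)\in L^p$, then $\partial_{\la=0}\E^{\la h}[v(X_t)]=\E[v(X_t)G_t(h)]$;
\item[(2)] if $\int_0^t|v(s,X_s)|ds\in L^p$, then
\[
\partial_{\la=0}\E^{\la h}\Big[\int_0^tv(s,X_s)ds\Big]=\int_0^t\E[v(s,X_s)G_s(h)]\,ds;
\]
\item[(3)] if $N_t(|\alpha|)\in L^p$, then
\[
\partial_{\la=0}\E^{\la h}[N_t(\alpha)]=\int_0^t\E[(\alpha h)_r(s,X_s)]\,ds+\int_0^t\E[\alpha_r(s,X_s)G_s(h)]\,ds .
\]
\end{itemize}
\end{Theorem}

By Remark~\ref{compare}, this contains \cite[Proposition~3.1, Theorem~3.5]{FS}. To state the converse, consider the finite measure
\[
\mu(ds,dx,dy):=ds\;\PP(X_s\in dx)\,\frac{r(x,dy)}{1+\hat r(x)}
\]
on $[0,t]\times\cX\times\cX$. Let $\Sigma$ be the set of measurable functions $\phi$ on this space with values $\pm1$, modulo $\mu$-null sets. It is a complete metric space for the distance $\mu(\phi\ne\phi')$.

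\begin{Theorem}\label{nec}
Let $p\in(1,\infty)$. Suppose that $S$ has no exponential moment, or that $q>q_*$. Then, for every $\phi$ in a dense $G_\delta$ subset of $\Sigma$, there are a non-negative $F\in L^p$ and a sequence $\la_n\downarrow0$ such that $\E^{\la_n\phi g}[F]\to+\infty$ in $[0,+\infty]$.
\end{Theorem}

These theorems are proved in Sections~\ref{s:suff} and~\ref{s:nec}. Together they give:

\begin{Corollary}\label{exact}
Property $\LR(p)$ holds for all $p>1$ and all $h$ with $|h|=|g|$ if and only if $S$ has an exponential moment and $q_*=\infty$. It holds for some $p<\infty$ and all such $h$ if and only if $S$ has an exponential moment and $q_*>1$. In both cases $X^{\la h}$ is non-explosive for small $|\la|$.
\end{Corollary}

\subsection{Bounded perturbations}
For bounded $g$, signs depending only on time suffice for the converse. We call a measurable $\tau:[0,t]\to\{-1,1\}$ a \emph{protocol}.

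\begin{Theorem}\label{bdd}
For bounded $g$ the following are equivalent:
\begin{itemize}
\item[(a)] $V_t$ has an exponential moment;
\item[(b)] for every protocol $\tau$, the process $X^{\la\tau g}$ is non-explosive for small $|\la|$, and $\tau g$ has property $\LR(p)$ for some $p<\infty$;
\item[(c)] for every bounded functional $F$, the map $\la\mapsto\E^{\la g}[F]$ is real analytic near $0$.
\end{itemize}
In this case {\rm(c)} holds for all $F\in L^p$, $p>1$.
\end{Theorem}

No uniformity in $\tau$ or in $F$ is assumed in (b) and (c). Linear response to one fixed perturbation is a strictly weaker property (see Section~\ref{ex:single}), and it too can be characterized. Set
\[
B_\eps:=\sup_{s\le t}\ \min\big\{G_s(g)^2/V_s,\ \eps|G_s(g)|\big\},
\]
where a quotient with denominator $V_s=0$ is read as $+\infty$.

\begin{Theorem}\label{single}
For bounded $g$ the following are equivalent:
\begin{itemize}
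\item[(a)] $X^{\la g}$ is non-explosive for small $|\la|$, and $g$ has property $\LR(p)$ for all $p>1$;
\item[(b)] $V_t$ has finite moments of all orders, and for every $m>0$ there is $\eps>0$ with $\E[e^{mB_\eps}]<\infty$.
\end{itemize}
\end{Theorem}

Both theorems are proved in Section~\ref{s:bdd}.

\subsection{Bounded functionals}
We return to a general $g$ and complete the range of $p$. The proof is in Section~\ref{s:infty}.

\begin{Theorem}\label{infty}
Property $\LR(\infty)$ holds for all $h$ with $|h|=|g|$ if and only if
\begin{equation}\label{H1}
\E\big[N_t(g^2)^{1/2}\big]<\infty\quad\text{and}\quad
\E\big[1\wedge\La_t\big(e^{\la|g|}\one_{\{\la|g|>1\}}\big)\big]=o(\la)\ \text{ as }\la\downarrow0 .
\end{equation}
In this case, for all $|h|\le|g|$, one has $\|Z_t(\la h)-1-\la G_t(h)\|_1=o(\la)$, and $X^{\la h}$ explodes in $[0,t]$ with probability $o(\la)$.
\end{Theorem}

For bounded $g$ the second condition in \eqref{H1} is void, and $\E[V_t]<\infty$ implies the first.

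\section{Linear response in the oscillatory steady state}\label{s:oss}

Let $\cX$ be countable and $X$ irreducible. Let $g$ be defined for all times and $T$-periodic, with $|g(s,x,y)|\le b(x,y)$ for a bounded function $b$. Fix a state $o$ and let $\sigma_o$ be the time of the first jump to $o$. We assume that, under $\PP_o$,
\begin{equation}\label{cycle}
\sigma_o\in L^\beta\text{ for some }\beta>1,\qquad \La_{\sigma_o}(b^2)\text{ has an exponential moment}.
\end{equation}
Then $X$ is positive recurrent, and we call $\pi$ its invariant law.

\begin{Theorem}\label{oss}
For small $|\la|$ the process $X^{\la g}$ a.s.\ never explodes, and the chain $(X^{\la g}_{nT})_{n\ge0}$ has a unique invariant law $\pi_\la$. For every $q<\infty$ one has $\pi_\la/\pi=1+\la a+O(\la^2)$ in $L^q(\pi)$, where
\[
a(x)=\lim_{n\to\infty}\E_\pi[\,G_{nT}(g)\mid X_{nT}=x\,].
\]
For every $t>0$, $p>1$ and every functional $F\in L^p(\PP_\pi)$,
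\[
\partial_{\la=0}\E^{\la g}_{\pi_\la}[F]=\E_\pi\big[F\,\big(a(X_0)+G_t(g)\big)\big].
\]
\end{Theorem}

Condition \eqref{cycle} always holds when $\cX$ is finite, which is the case of \cite[Theorem~4.5]{FS}. In contrast with the approach of \cite{HM}, no spectral gap is needed. For instance, \eqref{cycle} holds with $b=1$ for the trap model on an infinite star, with $r(o,n)=c_n$ and $r(n,o)=1/w_n$, when $w_n\to\infty$ and $\sum_nc_nw_n^\beta<\infty$. The proof, in Section~\ref{s:ossproof}, combines \eqref{taylor} with the regenerative likelihood ratio method of \cite{GL}.

\section{Examples}\label{s:ex}

\subsection{Long-range random walks in an external field}
Let $\cX\subset\R^d$, $\nu=\delta_{x_0}$ and $|g(s,x,y)|\le|y-x|$, as for a time-dependent uniform field. Suppose that, for some $c,C>0$,
\begin{equation}\label{mott}
\int e^{c|y-x|}\,r(x,dy)\le C(1+|x|)\qquad\text{for all }x\in\cX .
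\end{equation}
Then \eqref{standing} holds, and the Lyapunov function $1+|x|$ shows that $X$ does not explode. Set $W_s:=1+|x_0|+N_s(|y-x|)\ge1+|X_s|$, $\theta(s):=ce^{-Cs/c}$ and $k(s,x,y):=\theta(s)|y-x|$. By convexity and \eqref{mott}, $(e^k-1)_r(s,X_s)\le-\theta'(s)W_s$. Integrating by parts we get $\log Z_t(k)\ge\theta(t)W_t-cW_0$. As $\E[Z_t(k)]\le1$, the variable $W_t\ge S$ has an exponential moment. Moreover $\La_t(\one_{\{|g|>M\}})\le Cte^{-cM}W_t$, so $q_*=\infty$. Hence Theorem~\ref{suff} applies for every $p>1$.

This covers Mott variable-range hopping, for which $r(x,y)\le e^{-|x-y|}$ (see \cite{FGS}), on almost every realization of a homogeneous Poisson point process in $\R^d$. Indeed, by the Borel--Cantelli lemma the unit cube at $z\in\mathbb Z^d$ contains $O(1+|z|)$ points, which gives \eqref{mott} with $c=1/2$.

\subsection{A birth and death process}\label{ex:bd}
Take the non-explosive chain on $\{0,1,\dots\}$ with rates $r(j,j\pm1)=(j+1)^2$ considered in \cite[Section~6.3]{FS}, and let $|g(s,j,j\pm1)|=1/(j+1)$. Then $V_t\le2t$, so Theorem~\ref{suff} applies for all $\nu$ and $t$.

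Condition \eqref{old}, instead, fails for all $\nu$ and $t$. For integers $m\ge1$, the generator $L$ and $f_m(j):=(j+1)^m$ satisfy $m(m-1)f_m\le Lf_m\le C_mf_m$. Thus, from any starting point, $X$ is a submartingale and $\E[(X_s+1)^m]\ge e^{m(m-1)s}$, so that $X_{t/2}$ has no exponential moment. Since $|g|_r(s,j)\ge j$, the conditional Jensen inequality gives $\E[e^{\theta\La_t(|g|)}]\ge\E[e^{\theta tX_{t/2}/2}]=\infty$.

\subsection{Finite critical exponents}
Let $t=1$, $\cX=\{0,1,\dots\}$, and let the only non-zero rates be $r(n,0)=n$. Call $\zeta$ the jump time. Suppose that $\nu(n)=e^{-cn+o(n)}$ with $c>0$, and that $g(s,n,0)=g_n$ with $|g_n|\le n$ and $|g_n|\to\infty$. Then $S\le X_0$ has an exponential moment. For $\gamma>1$, $\E_n[e^{\gamma n(\zeta\wedge1)}]$ is of order $e^{(\gamma-1)n}$. Hence $q_*=1+c$, and every value in $(1,\infty)$ occurs.

Now let $q=q_*$. If $\nu(n)\propto e^{-cn}$ and $g_n=-n$ for $n\ge1$, then for $\la>0$
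\[
\E[Z_1(\la g)^{q};\,\zeta>1]=\text{const}\cdot\sum_n\exp\{-qne^{-\la n}\}=\infty,
\]
and $\LR(p)$ fails by Lemma~\ref{hump} below. If $\nu(n)\propto e^{-cn-\sqrt n}$ and $g_n=\log n$, then for $|\la|\le1$ and $|h|\le|g|$ we have $|\partial_\la^2Z_1(\la h)|\le CX_0^6\,e^{X_0(\zeta\wedge1)}\in L^{q}$, and $\LR(p)$ holds for all such $h$.

Without a hypothesis on $q_*$, an exponential moment of $S$ does not even prevent explosion. Take $\nu=\delta_1$, $r(n,n+1)=r(n,0)=n^2$, $g(s,n,0)=-n$ and $g(s,n,n+1)=0$. Then $S$ is bounded by a geometric variable. For $\la>0$, however, $X^{\la g}$ avoids $0$ with probability $\prod_n(1+e^{-\la n})^{-1}>0$, and it explodes in $[0,t]$ with positive probability.

\subsection{Failure for an observable at a fixed time}
Let $X_s=(n,Y_s)$, where $n\ge1$ is random and constant in time, and $Y$ is a simple random walk on $\mathbb Z$ of total rate $n$ started at $0$. Let $g=\pm1$ be the increment of $Y$. Then $V_t=nt$, the density $Z_t(\la g)=\exp\{\la Y_t-nt(\cosh\la-1)\}$ is a function of $X_t$, and
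\[
\E[Z_t(\la g)^q]=\E\big[\exp\{V_t\,(\cosh q\la-1-q(\cosh\la-1))\}\big].
\]
For any law of $n$ without exponential moments, this is infinite for all $q>1$ and $\la\ne0$. The functional of Lemma~\ref{hump} can then be taken of the form $v(X_t)$. So here even item (1) of Theorem~\ref{suff} fails, under a static uniform field.

\subsection{Linear response without analyticity}\label{ex:single}
Let $X$ start at $(0,0)$ and jump from $(n,y)$ to $(n+1,y\pm1)$ at rate $2^{n-1}$ each, with $g=\pm1$ accordingly. The states with $|y|>1+n^{1/4}$ are absorbing. Let $J$ be the total number of jumps. The usual estimates for a simple random walk confined to an interval give $c_\ell\,e^{-Cn/\ell^2}\le\PP(J>n)\le Ce^{-c\sqrt n}$ for every $\ell\ge1$. The holding times are $2^{-j}e_j$, with $e_j$ i.i.d.\ exponential and independent of $J$, and $\PP(\sum_j2^{-j}e_j<t)>0$. Thus $N_t(g^2)$, and by Lemma~\ref{NL} also $V_t$, has all moments but no exponential moment.

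When exactly $n\ge1$ jumps have occurred, $|G_s(g)|\le2+n^{1/4}$ and $V_s\ge e_0+\dots+e_{n-1}$. Hence $G_s(g)^2/V_s\le9$, unless $e_0+\dots+e_{n-1}\le\sqrt n$, an event of probability at most $n^{n/2}/n!$. It follows that $\E[e^{mB_1}]<\infty$ for all $m$. The conditions of Theorem~\ref{single} therefore hold, while those of Theorem~\ref{bdd} fail.

\section{Tools from stochastic calculus}\label{s:sc}

We use the following standard facts, see \cite[Chapters~I--III]{JS} and \cite[Chapters~VI--VII]{DM}. Here $\sigma\le t$ is any stopping time.
\begin{itemize}
\item[(F1)] $\E[N_\sigma(\alpha)]=\E[\La_\sigma(\alpha)]$ for $\alpha\ge0$. If $\La_t(|\alpha|+|\alpha'|)<\infty$ a.s., then $G(\alpha)$ and $G(\alpha)G(\alpha')-N(\alpha\alpha')$ are local martingales.
\item[(F2)] If $\La_t(e^k)<\infty$ a.s., then $Z(k)$ is the stochastic exponential of $G(e^k-1)$. It is a positive local martingale, so $\E[Z_\sigma(k)]\le1$. It is a martingale if and only if $\E[Z_t(k)]=1$.
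\item[(F3)] Let $1\le m<\infty$. If $\La_t(|\alpha|)<\infty$ a.s., then $\|\sup_{s\le t}|G_s(\alpha)|\|_m$ and $\|N_t(\alpha^2)^{1/2}\|_m$ are comparable, up to constants depending only on $m$ (Burkholder--Davis--Gundy). If $\alpha\ge0$, then $\|\La_t(\alpha)\|_m\le m\|N_t(\alpha)\|_m$.
\end{itemize}
We also note that $Z(k+k')=Z(k)Z(k')$ whenever $kk'=0$. The next two lemmas are classical applications of (F2); compare \cite{LM} and \cite[Lemma~2.4]{FS}.

\begin{Lemma}\label{NL}
Let $\alpha\ge0$ be bounded. Then $N_t(\alpha)$ has an exponential moment if and only if $\La_t(\alpha)$ does. The same holds for the finiteness of all moments.
\end{Lemma}
\begin{proof}
We may take $\alpha\le1$. Then $e^\alpha-1\le2\alpha$ and $1-e^{-\alpha}\ge\alpha/2$. By (F2) with $k=\pm\alpha$, both $(N_t(\alpha)-2\La_t(\alpha))^+$ and $(\La_t(\alpha)-2N_t(\alpha))^+$ have an exponential moment.
\end{proof}

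\begin{Lemma}\label{powers}
Let $b$ be bounded, let $\La_t(b^2)$ have an exponential moment, and let $m\in\R$. There is $\eps>0$ such that $\E[Z_\sigma(k)^m]$ is bounded uniformly over $|k|\le\eps|b|$ and stopping times $\sigma\le t$.
\end{Lemma}
\begin{proof}
We have $Z(k)^m=Z(2mk)^{1/2}e^{\La(f(k))}$, where $f(u):=\frac12(e^{2mu}-1)-m(e^u-1)$ satisfies $f(u)\le C_mu^2$ on $[-1,1]$. If $\eps\|b\|_\infty\le1$, the Schwarz inequality and (F2) give $\E[Z_\sigma(k)^m]^2\le\E[\exp\{2C_m\eps^2\La_t(b^2)\}]$, which is finite for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{suff}}\label{s:suff}

$\bullet$ \emph{Moments of the density.} Fix $q<q_1<q_2<q_3<q_*$ and $M\ge1$ such that $\exp\{\La_t(\one_{\{|g|>M\}})\}\in L^{q_3}$. Given $|k|\le\eps|g|$, write $k=k'+k''$ with $k':=k\one_{\{|g|\le M\}}$. Since $N_t(|k''|)\le\eps S$ and $1-e^{k''}\le\one_{\{|g|>M\}}$,
\[
\sup_{s\le t}Z_s(k'')\le\exp\{\eps S+\La_t(\one_{\{|g|>M\}})\}.
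\]
By H\"older's inequality the right side is in $L^{q_2}$ for small $\eps$. The function $b:=g\one_{\{|g|\le M\}}$ satisfies $N_t(b^2)\le MS$, so $\La_t(b^2)$ has an exponential moment by Lemma~\ref{NL}. Thus Lemma~\ref{powers} applies to $k'$, with $m$ as large as we wish. From $Z(k)=Z(k')Z(k'')$ and H\"older's inequality we get, for small $\eps$,
\begin{equation}\label{unif}
\sup_{|k|\le\eps|g|}\ \sup_{\sigma\le t}\|Z_\sigma(k)\|_{q_1}<\infty .
\end{equation}
Hence the local martingale $Z(k)$ is of class (D), so it is a martingale and $X^k$ is non-explosive.

$\bullet$ \emph{The expansion.} By \eqref{standing}, on each path $\ell(\la):=\log Z_t(\la h)$ is smooth for $|\la|<\la_0$, with
\[
\ell'(\la)=G_t(h)-\La_t\big(h(e^{\la h}-1)\big),\qquad \ell^{(j)}(\la)=-\La_t(h^je^{\la h})\quad(j\ge2).
\]
Put $R_\eps:=\La_t(g^2e^{2\eps|g|})$. It follows that, for $|\la|\le\eps$,
\begin{equation}\label{deriv}
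|\partial_\la^nZ_t(\la h)|\le C_{n,\eps}\,Z_t(\la h)\,\big(1+|G_t(h)|+R_\eps\big)^n .
\end{equation}
At each jump of the path in $[0,t]$ we have $|g|\le1+S$. Therefore
\[
N_t(h^2)\le S(1+S),\qquad N_t(g^2e^{2\eps|g|})\le S(1+S)e^{2\eps(1+S)} .
\]
By (F3), $\sup_s|G_s(h)|$ is bounded in every $L^m$, $m<\infty$, uniformly in $h$. In particular $G(h)$ is a martingale. Again by (F3), for a given $m$ we have $R_\eps\in L^m$ when $\eps$ is small. Define $m$ by $1/q=1/q_1+n/m$. By \eqref{unif}, the right side of \eqref{deriv} is bounded in $L^q$, uniformly in $h$ and $|\la|\le\eps$. Taylor's formula with integral remainder and Minkowski's inequality give \eqref{taylor}. The case $n=2$, together with \eqref{girs}, gives $\LR(p)$ and \eqref{resp}.

$\bullet$ \emph{The three formulas.} Item (1) is a case of \eqref{resp}. Item (2) follows from \eqref{resp}, Fubini's theorem and the martingale property of $G(h)$. For item (3) we argue as in \cite{FS}. By (F3), $\La_t(|\alpha|)\in L^p$, and moreover $N_t(|\alpha h|)\le(1+S)N_t(|\alpha|)\in L^1$. The local martingale $G(\alpha)G(h)-N(\alpha h)$ is thus dominated by an integrable variable, whence $\E[G_t(\alpha)G_t(h)]=\E[\La_t(\alpha h)]$. It remains to write $N_t(\alpha)=G_t(\alpha)+\La_t(\alpha)$ and to apply item (2) with $v=\alpha_r$. \qed

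\begin{Remark}\label{stopped}
Facts {\rm(F1)--(F3)} remain true with $t$ replaced by an a.s.\ finite stopping time $\sigma$, and so do the first two steps above. Hence, if $g$ is bounded and $\La_\sigma(g^2)$ has an exponential moment, then $\E[Z_\sigma(\la g)]=1$ for small $|\la|$, and $Z_\sigma(\la g)=1+\la G_\sigma(g)+O(\la^2)$ in every $L^q$, $q<\infty$.
\end{Remark}

\section{Proof of Theorem \ref{nec}}\label{s:nec}

We begin with three lemmas.

\begin{Lemma}\label{hump}
Let $p\in(1,\infty)$. If $\limsup_{\la\downarrow0}\|Z_t(\la h)\|_q=\infty$, then there are a non-negative $F\in L^p$ and $\la_n\downarrow0$ with $\E^{\la_nh}[F]\to\infty$.
\end{Lemma}
\begin{proof}
Choose $\la_n\downarrow0$ with $\|Z_t(\la_nh)\|_q>4^n$. By duality there are $F_n\ge0$ with $\|F_n\|_p\le1$ and $\E[F_nZ_t(\la_nh)]\ge4^n$. Take $F:=\sum_n2^{-n}F_n$.
\end{proof}

\begin{Lemma}\label{lsc}
For $s\le t$ and $|\la|\le\la_0$, the maps $\phi\mapsto\|Z_s(\la\phi g)\|_q$ and $\phi\mapsto\|G_t(\phi g)\|_1$ are well defined and lower semicontinuous on $\Sigma$.
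\end{Lemma}
\begin{proof}
If $\mu(A)=0$, then $N_t(\one_A)=\La_t(\one_A)=0$ a.s.\ by (F1). So the maps are well defined. For the same reason, and by dominated convergence based on \eqref{standing}, if $\phi_n\to\phi$ $\mu$-a.e.\ then $Z_s(\la\phi_ng)\to Z_s(\la\phi g)$ and $G_t(\phi_ng)\to G_t(\phi g)$ a.s. Every convergent sequence in $\Sigma$ has a $\mu$-a.e.\ convergent subsequence, and Fatou's lemma concludes the proof.
\end{proof}

The third lemma is the key step. Its second inequality is a version of the classical random sign argument for martingale transforms \cite{Bu}.

\begin{Lemma}\label{switch}
Let $u$ and $\rho$ be measurable functions of $(s,x,y)$ with $|u|\le\la_0|g|$ and $0\le\rho\le1$. For $\gamma\geq 1$ put $w_\gamma:=\rho e^{\gamma u}+(1-\rho)e^{-\gamma u}$. Then
\begin{equation}\label{sw1}
\E\big[\exp\{N_t(\log w_\gamma)-\gamma\La_t(w_1-1)\}\big]\le\sup_{\phi\in\Sigma}\E[Z_t(\phi u)^\gamma].
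\end{equation}
If $\rho$ is constant, the supremum can be restricted to protocols. Moreover, for a universal constant $C$,
\begin{equation}\label{sw2}
\E[N_t(u^2)^{1/2}]\le C\sup_{\phi\in\Sigma}\|G_t(\phi u)\|_1 .
\end{equation}
\end{Lemma}
\begin{proof}
Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $(0,1)$ and independent of $X$, and write $\mathbf E$ for the expectation over them. Split $[0,t]$ into $n$ intervals $I_1,\dots,I_n$ of equal length. For $s\in I_j$ let $\phi_n(s,x,y)$ be $+1$ if $U_j<\rho(s,x,y)$ and $-1$ otherwise. When $\rho$ is constant, $\phi_n$ is a protocol.

Fix a path with finitely many jumps. Then $\La_t(e^{\phi_nu})$ has $\mathbf E$-mean $\La_t(w_1)$. It is a sum of $n$ independent terms, the $j$-th being bounded by $d_j:=\La_t(e^{|u|}\one_{I_j})$. By \eqref{standing}, $\sum_jd_j$ is finite and independent of $n$, and $\max_jd_j\to0$. The variance is at most $\sum_jd_j^2\to0$, so $\La_t(e^{\phi_nu})\to\La_t(w_1)$ in mean square.

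For large $n$ the jumps of the path lie in distinct intervals. Their signs are then independent, and $\mathbf E[e^{\gamma N_t(\phi_nu)}]=e^{N_t(\log w_\gamma)}$. On the fixed path, both $e^{\gamma N_t(\phi_nu)}$ and $e^{-\gamma\La_t(e^{\phi_nu}-1)}$ are bounded uniformly in $n$ and in the $U_j$. Hence
\[
\lim_{n\to\infty}\mathbf E[Z_t(\phi_nu)^\gamma]=\exp\{N_t(\log w_\gamma)-\gamma\La_t(w_1-1)\}.
\]
Integrating over the path, we get \eqref{sw1} from Fatou's lemma and Fubini's theorem.

For \eqref{sw2} take $\rho=1/2$. On a fixed path, $\La_t(\phi_nu)\to0$ in mean square as above. For large $n$, Khintchine's inequality gives $N_t(u^2)^{1/2}\le C\,\mathbf E|N_t(\phi_nu)|$. So $N_t(u^2)^{1/2}\le C\liminf_n\mathbf E|G_t(\phi_nu)|$, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
By Lemma~\ref{lsc} the sets
\[
\Sigma_n:=\{\phi\in\Sigma:\ \|Z_t(\la\phi g)\|_q\le n\text{ for all }0\le\la\le\la_0/n\}
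\]
are closed. Lemma~\ref{hump} applies to $h=\phi g$ for every $\phi$ outside their union. By Baire's theorem it is enough to show that each $\Sigma_n$ has empty interior. We therefore suppose that some $\Sigma_n$ contains a ball with center $\phi_0$ and radius $\delta$, and we deduce that $S$ has an exponential moment and that $q\le q_*$.

$\bullet$ \emph{A bound uniform in the signs.} Choose $R$ so large that the complement of
\begin{equation}\label{D}
D:=\{(s,x,y):\ \hat r(x)\le R,\ |g(s,x,y)|\le R\}
\end{equation}
has $\mu$-measure less than $\delta$. For any $\phi\in\Sigma$, the function $\phi':=\phi_0\one_D+\phi\one_{D^c}$ lies in $\Sigma_n$, and
\[
Z_t(\la\phi g)=Z_t(\la\phi'g)\,\frac{Z_t(\la\phi g\one_D)}{Z_t(\la\phi_0g\one_D)} .
\]
Since $\La_t(\one_D)\le Rt$, the fraction is at most a constant times $\exp\{2\la_0RN_t(\one_D)\}$. This variable has all moments, because $\E[e^{cN_t(\one_D)}]\le\exp\{(e^c-1)Rt\}$ for $c>0$ by (F2). H\"older's inequality gives
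\begin{equation}\label{allsigns}
\sup_{\phi\in\Sigma}\|Z_t(\eps\phi g)\|_\gamma<\infty\qquad\text{for all }1<\gamma<q,\quad 0<\eps\le\la_0/n .
\end{equation}

$\bullet$ \emph{The exponential moment.} Fix such $\gamma$ and $\eps$, and apply \eqref{sw1} with $u=\eps g$ and $\rho=1/(1+e^u)$. With this choice
\[
w_1=1,\qquad w_\gamma=\frac{\cosh((\gamma-\frac12)u)}{\cosh(u/2)} .
\]
As a function of $u$, $\log w_\gamma$ is continuous, and positive for $u\ne0$. It is asymptotic to $\gamma(\gamma-1)u^2/2$ at $0$ and to $(\gamma-1)|u|$ at infinity. So $\log w_\gamma\ge c\,(g^2\wedge|g|)$ for some $c>0$. Now \eqref{sw1} and \eqref{allsigns} give $\E[e^{cS}]<\infty$.

$\bullet$ \emph{The exponent.} Fix $1<\gamma'<\gamma<q$. Put $k:=-\eps|g|$ and $k':=k\one_{\{|g|\le1\}}$. For every $M\ge1$, the identity $Z(k-k')=Z(k)/Z(k')$ gives
\[
\exp\big\{(1-e^{-\eps M})\La_t(\one_{\{|g|>M\}})\big\}\le Z_t(k)\,Z_t(k')^{-1}e^{\eps S}.
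\]
By \eqref{allsigns}, $Z_t(k)\in L^\gamma$. By the previous step and Lemmas~\ref{NL} and~\ref{powers}, the other two factors lie in any prescribed $L^m$, $m<\infty$, once $\eps$ is small. For such an $\eps$ the right side is in $L^{\gamma'}$. Hence $q_*\ge\gamma'(1-e^{-\eps M})$ for all $M\geq1$. Letting $M\to\infty$ and then $\gamma'\uparrow q$, we get $q_*\ge q$.
\end{proof}

\section{Proof of Theorems \ref{bdd} and \ref{single}}\label{s:bdd}

By rescaling we may assume $|g|\le1$. We write $G_s:=G_s(g)$. On each path
\begin{equation}\label{logZ}
Z_s(zg)=\exp\{zG_s-\La_s(e^{zg}-1-zg)\}
\end{equation}
is an entire function of $z\in\mathbb C$. We recall that $|e^z-1-z|\le|z|^2$ for $|z|\le1$, and that $e^z-1-z\ge z^2/3$ for $z\in[-1,1]$.

\subsection{Proof of Theorem \ref{bdd}}
The implication (a)$\Rightarrow$(b) follows from Theorem~\ref{suff} and Remark~\ref{compare}.

$\bullet$ (b)$\Rightarrow$(a). Protocols, modulo Lebesgue-null sets, form a complete metric space, the distance being the Lebesgue measure of $\{\tau\ne\tau'\}$. This space maps continuously into $\Sigma$. So by Lemma~\ref{lsc} the sets
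\[
\{\tau:\ \|Z_s(\la\tau g)\|_{1+1/n}\le n\text{ for all }s\le t,\ 0\le\la\le1/n\}
\]
are closed. They cover the space. Indeed, Lemma~\ref{hump} gives the required bound at $s=t$. Non-explosion makes $Z(\la\tau g)$ a martingale, which extends the bound to $s\le t$. By Baire's theorem, for some $n$ the above set contains a ball with center $\tau_0$ and radius $\delta$. Fix $1<\gamma<1+1/n$.

Since $V_0=0$, it is enough to prove the following: if $V_{s_1}$ has an exponential moment, $s_1<s_2\le t$ and $s_2-s_1<\delta$, then $V_{s_2}-V_{s_1}$ has an exponential moment. Let $I:=(s_1,s_2]$ and $u:=\la g\one_I$. For every protocol $\tau$,
\[
Z_t(\tau u)=Z_{s_2}\big(\la(\tau\one_I+\tau_0\one_{I^c})g\big)\;Z_{s_1}(\la\tau_0g)^{-1}.
\]
The first factor is bounded in $L^{1+1/n}$. To the second we apply Lemma~\ref{powers}, with $b=g\one_{[0,s_1]}$ and a large negative $m$. By H\"older's inequality, $\sup_\tau\|Z_t(\tau u)\|_\gamma<\infty$ for all small $\la>0$. Then \eqref{sw1} with $\rho=1/2$ shows that
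\[
Y:=\exp\{N_t(\log\cosh\gamma u)-\gamma\La_t(\cosh u-1)\}
\]
is integrable. So is $Y':=Z_t(-\log\cosh\gamma u)$, by (F2). By the Schwarz inequality,
\[
(YY')^{1/2}=\exp\Big\{\frac12\La_t\Big(1-\frac1{\cosh\gamma u}-\gamma(\cosh u-1)\Big)\Big\}
\]
is integrable too. For small $\la$ the argument of $\La_t$ is at least $\gamma(\gamma-1)u^2/4$. Hence $V_{s_2}-V_{s_1}$ has an exponential moment.

$\bullet$ (a)$\Rightarrow$(c), for all $F\in L^p$. By \eqref{logZ}, $|Z_t(zg)|\le Z_t((\Re z)g)\,e^{2|z|^2V_t}$ for $|z|\le1$. By Lemma~\ref{powers} and H\"older's inequality, $\|Z_t(zg)\|_q$ is bounded on some circle $|z|=\eps$. By Cauchy's formula and Minkowski's inequality, the $j$-th Taylor coefficient of $z\mapsto Z_t(zg)$ has $L^q$ norm at most $C\eps^{-j}$. So the Taylor series converges in $L^q$ for $|z|<\eps$, and \eqref{girs} gives the claim.

$\bullet$ (c)$\Rightarrow$(a). Let $A_n$ be the set of real $F\in L^\infty$ such that $\la\mapsto\E^{\la g}[F]$, $|\la|<1/n$, extends to a holomorphic function $f_F$ on $\{|z|<1/n\}$ with $|f_F|\le n$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $L^\infty$. By Baire's theorem one of them contains a ball centered at $0$. Hence there are $n$ and $C$ such that $|f_F(z)|\le C\|F\|_\infty$ for all $F\in L^\infty$ and $|z|<1/n$. Fix $0<\theta<1/n$.

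If $F$ vanishes outside $\Omega_j:=\{N_t(1)+\La_t(1)\le j\}$, then $z\mapsto\E[FZ_t(zg)]$ is entire and therefore coincides with $f_F$. Take for $F$ the product of $\one_{\Omega_j}$ with the sign of the real part of $Z_t(i\theta g)$, and then with the sign of its imaginary part. Letting $j\to\infty$ we obtain $\E|Z_t(i\theta g)|\le2C$. This proves (a), since
\[
|Z_t(i\theta g)|=\exp\{\La_t(1-\cos\theta g)\}\ge e^{\theta^2V_t/3}.
\]
\qed

\subsection{Proof of Theorem \ref{single}}
By \eqref{logZ}, for $\la\in[-1,1]$,
\begin{equation}\label{sandwich}
\la G_s-\la^2V_s\le\log Z_s(\la g)\le\la G_s-\la^2V_s/3 .
\end{equation}
Put $G^*:=\sup_{s\le t}|G_s|$. By (F3) and Lemma~\ref{NL}, $G^*$ has all moments if and only if $V_t$ does.

$\bullet$ (b)$\Rightarrow$(a). By \eqref{sandwich}, $Z_s(\la g)\le e^{B_\eps}$ for all $s\le t$ and $|\la|\le\eps\le1$. So $Z(\la g)$ is a martingale for small $|\la|$, which gives non-explosion. By \eqref{deriv}, $|\partial^2_\la Z_t(\la g)|\le Ce^{B_\eps}(1+G^*+V_t)^2$ for $|\la|\le\eps$. Given $q<\infty$, this bound is in $L^q$ for small $\eps$. Taylor's formula gives $\LR(p)$.

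$\bullet$ (a)$\Rightarrow$(b). Fix $q\in(1,\infty)$. By Lemma~\ref{hump}, applied to $\pm g$, we have $Z_t(\la g)\in L^q$ for small $|\la|$. By $\LR(p)$ and the Banach--Steinhaus theorem, $(Z_t(\la g)-1)/\la$ is bounded in $L^q$ along any sequence of such $\la$ tending to $0$. As $Z(\la g)$ is a martingale, Doob's inequality gives $\eps\in(0,1]$ and $C$ such that
\begin{equation}\label{doob}
\Big\|\sup_{s\le t}|Z_s(\la g)-1|\Big\|_q\le C|\la|\qquad\text{for }|\la|\le\eps .
\end{equation}
By Fatou's lemma $G^*\in L^q$. Since $q$ is arbitrary, $V_t$ has all moments.

We now integrate over $\la$, following the method of mixtures of \cite{DKL}. By \eqref{doob}, $Y:=\int_{-\eps}^\eps\sup_sZ_s(\la g)^q\,d\la$ is integrable. Fix $s$ with $G_s\ne0$ and put $l:=\min\{|G_s|/V_s,\eps\}$. If $\la$ has the sign of $G_s$ and $l/4\le|\la|\le l/2$, then \eqref{sandwich} gives $\log Z_s(\la g)\ge l|G_s|/8$. Thus $Y\ge(l/4)e^{ql|G_s|/8}$. Either $l|G_s|\le1$ or $1/l\le G^*$. Taking the supremum over $s$, we get
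\[
e^{qB_\eps/8}\le e^{q/8}+4G^*Y .
\]
By the Schwarz inequality $\E[e^{qB_\eps/16}]<\infty$. As $q$ is arbitrary, (b) follows. \qed

\section{Proof of Theorem \ref{infty}}\label{s:infty}

Given $|h|\le|g|$, write $G:=G_t(h)$, $K:=\La_t(e^{\la h}-1-\la h)\ge0$ and $Z:=Z_t(\la h)=e^{\la G-K}$. Let $A:=\{|\la G|\le1\}$. If $G\in L^1$, dominated convergence gives
\begin{equation}\label{small}
\E[(\la G)^2;A]+\E[1+|\la G|;A^c]=o(\la).
\end{equation}
On $A$ we have $|e^{\la G}-1-\la G|\le(\la G)^2$, and $e^{\la G}-Z=e^{\la G}(1-e^{-K})$ lies between two positive constant multiples of $1\wedge K$. Hence, when $G\in L^1$,
\begin{equation}\label{equiv}
\E[\,|Z-1-\la G|\,;A]=o(\la)\quad\Longleftrightarrow\quad\E[1\wedge K]=o(\la).
\end{equation}

$\bullet$ \emph{Sufficiency.} By \eqref{H1} and (F3), $\sup_s|G_s(h)|$ is integrable, so $\E[G]=0$. With $\alpha:=\la^2g^2\one_{\{|\la g|\le1\}}$ we have
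\[
K\le\La_t(\alpha)+\La_t\big(e^{|\la g|}\one_{\{|\la g|>1\}}\big).
\]
Let $\sigma:=t\wedge\inf\{s:N_s(\alpha)\ge1\}$. Since $\alpha\le1$, (F1) gives
\[
\E[1\wedge\La_t(\alpha)]\le\PP(N_t(\alpha)\ge1)+\E[N_\sigma(\alpha)]\le3\,\E[1\wedge\la^2N_t(g^2)].
\]
The last term is $o(\la)$ by dominated convergence, because $1\wedge\la^2N_t(g^2)\le|\la|N_t(g^2)^{1/2}$. Together with \eqref{H1}, this shows that both sides of \eqref{equiv} hold. By \eqref{small} and $\E[G]=0$ we get $\E[Z;A]=1+o(\la)$. As $\E[Z]\le1$, it follows that $\E[Z;A^c]=o(\la)$ and $1-\E[Z]=o(\la)$. Using \eqref{small} once more, $\|Z-1-\la G\|_1=o(\la)$, which implies $\LR(\infty)$.

$\bullet$ \emph{Necessity.} Let $|h|=|g|$ and $\la_n\to0$. By $\LR(\infty)$, the integrals of $(Z_t(\la_nh)-1)/\la_n$ over every event converge. By the Vitali--Hahn--Saks theorem this sequence is uniformly integrable. It converges pathwise to $G$, hence also in $L^1$. Thus $G\in L^1$ and both sides of \eqref{equiv} hold. Taking $h=|g|$ and using $e^u-1-u\ge(1-2/e)e^u$ for $u\ge1$, we obtain the second condition in \eqref{H1}.

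The closed sets $\{\phi:\|G_t(\phi g)\|_1\le n\}$ cover $\Sigma$, so one of them contains a ball, with center $\phi_0$ and radius $\delta$. Take $D$ as in \eqref{D} and $\phi':=\phi_0\one_D+\phi\one_{D^c}$. By (F1), for every $\phi\in\Sigma$,
\[
\|G_t(\phi g)\|_1\le\|G_t(\phi'g)\|_1+\|G_t((\phi-\phi_0)g\one_D)\|_1\le n+4R^2t .
\]
The first condition in \eqref{H1} now follows from \eqref{sw2} with $u=\la_0g$. \qed

\section{Proof of Theorem \ref{oss}}\label{s:ossproof}

Let $\kappa:=\min\{n\ge1:X_{nT}=o\}$ and $\sigma:=\kappa T$.

$\bullet$ \emph{Moment bounds.} Under $\PP_o$, the jumps to $o$ cut the path into i.i.d.\ cycles. Let $\xi_i$ be the increment of $\La(b^2)$ over the $i$-th cycle and $\eta_i$ its duration. If a random index $J$ has an exponential moment, then so does $\sum_{i\le J}\xi_i$, since for small $\theta$
\[
\E_o\big[e^{\theta\sum_{i\le J}\xi_i}\big]\le\sum_j\PP_o(J=j)^{1/2}\,\E_o[e^{2\theta\xi_1}]^{j/2}<\infty .
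\]
First let $J$ be the index of the first cycle whose holding time at $o$ exceeds $T$. It is geometric, and $\sigma\le\sum_{i\le J}\eta_i$. So $\La_\sigma(b^2)$ has an exponential moment under $\PP_o$. As $\eta_i$ is independent of $\{J\ge i\}$, Minkowski's inequality also gives $\kappa\in L^\beta(\PP_o)$.

Next let $J$ be the number of cycles started in $[0,t]$. Each cycle begins with a holding time at $o$, so $J-1$ is dominated by a Poisson variable. Hence $\La_t(b^2)$ has an exponential moment under $\PP_o$.

Put $H(v):=\sum_{n=0}^{\kappa-1}v(X_{nT})$. The cycle formula $\pi[v]=\E_o[H(v)]/\E_o[\kappa]$, the Markov property and H\"older's inequality give, for small $\theta$,
\[
\E_\pi[e^{\theta\La_\sigma(b^2)}]\le\E_o[\kappa\,e^{\theta\La_\sigma(b^2)}]<\infty .
\]
By the strong Markov property at $\sigma$, the variable $\La_{\sigma+t}(b^2)\ge V_t$ has an exponential moment under $\PP_\pi$. So Theorem~\ref{suff} applies under $\PP_\pi$, for all $t$ and $q$.

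$\bullet$ \emph{The law $\pi_\la$.} By Remark~\ref{stopped}, for small $|\la|$ we have $\E_o[Z_\sigma(\la g)]=1$ and $\E_o[\kappa Z_\sigma(\la g)]<\infty$. Apply \eqref{girs} at time $nT$ on the event $\{\kappa=n\}$, and sum over $n$. This shows that $(X^{\la g}_{nT})_n$, started at $o$, a.s.\ returns to $o$ before any explosion, and in finite mean time. This chain is time-homogeneous, and by \eqref{girs} all its transition probabilities are positive. Hence there is no explosion from any initial state, and the chain is positive recurrent. Its unique invariant law is given by
\[
\pi_\la[v]=\frac{\E_o[H(v)Z_\sigma(\la g)]}{\E_o[\kappa Z_\sigma(\la g)]}.
\]
Let $p\in(1,\infty)$. From $|H(v)|\le\kappa^{1/q}H(|v|^p)^{1/p}$ we get
\[
\|H(v)\|_{L^\gamma(\PP_o)}\le C\|v\|_{L^p(\pi)},\qquad\frac1\gamma:=\frac1{q\beta}+\frac1p<1 .
\]
We insert the expansion of Remark~\ref{stopped}, in the space dual to $L^\gamma$, into the formula for $\pi_\la$. By $L^p$--$L^q$ duality there is $a\in L^q(\pi)$ such that
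\[
\big|\pi_\la[v]-\pi[v]-\la\,\pi[av]\big|\le C\la^2\|v\|_{L^p(\pi)}
\]
for small $|\la|$ and all $v\in L^p(\pi)$. Thus $\pi_\la/\pi=1+\la a+O(\la^2)$ in $L^q(\pi)$. The function $a$ does not depend on $q$, and $\pi[a]=0$.

$\bullet$ \emph{The response formula.} On $[0,t]$, the perturbed process started from $\pi_\la$ has density
\[
\frac{\pi_\la}{\pi}(X_0)\,Z_t(\la g)=1+\la\big(a(X_0)+G_t(g)\big)+O(\la^2)
\]
with respect to $\PP_\pi$, the expansion holding in every $L^q(\PP_\pi)$, $q<\infty$. This proves the last formula of the theorem. Apply it with $t=nT$ and $F=\one_{\{X_{nT}=x\}}$. Since $\E^{\la g}_{\pi_\la}[F]=\pi_\la(x)$, we get
\[
\pi(x)a(x)=\E_\pi[a(X_0);X_{nT}=x]+\E_\pi[G_{nT}(g);X_{nT}=x].
\]
By convergence to equilibrium and dominated convergence, the first term on the right tends to $\pi[a]\pi(x)=0$. This identifies $a$. \qed

\begin{thebibliography}{99}

\bibitem{Bu} D.~L. Burkholder, \emph{Martingale transforms}. Ann. Math. Statist. {\bf 37} (1966), 1494--1504.

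\bibitem{DKL} V.~H. de la Pe\~na, M.~J. Klass, T.~L. Lai, \emph{Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws}. Ann. Probab. {\bf 32} (2004), 1902--1933.

\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{FGS} A. Faggionato, N. Gantert, M. Salvi, \emph{Einstein relation and linear response in one-dimensional Mott variable-range hopping}. arXiv:1708.09610.

\bibitem{FS} A. Faggionato, V. Silvestri, \emph{A martingale approach to time-dependent and time-periodic linear response in Markov jump processes}. ALEA Lat. Am. J. Probab. Math. Stat. {\bf 21} (2024). Statements are numbered as in arXiv:2201.02982.

\bibitem{GL} P.~W. Glynn, P. L'Ecuyer, \emph{Likelihood ratio gradient estimation for stochastic recursions}. Adv. Appl. Probab. {\bf 27} (1995), 1019--1053.

\bibitem{HM} M. Hairer, A.~J. Majda, \emph{A simple framework to justify linear response theory}. Nonlinearity {\bf 23} (2010), 909--922.

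\bibitem{JS} J. Jacod, A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{Je} W. Jedidi, \emph{Regularity of models associated with Markov jump processes}. Open Math. (2022), doi:10.1515/math-2022-0482.

\bibitem{La} G. Last, \emph{Perturbation analysis of Poisson processes}. Bernoulli {\bf 20} (2014), 486--513.

\bibitem{LM} D. L\'epingle, J. M\'emin, \emph{Sur l'int\'egrabilit\'e uniforme des martingales exponentielles}. Z. Wahrsch. Verw. Gebiete {\bf 42} (1978), 175--203.

\bibitem{So} A. Sokol, \emph{Optimal Novikov-type criteria for local martingales with jumps}. arXiv:1206.7009.

\bibitem{WR} T. Wang, M. Rathinam, \emph{On the validity of the Girsanov transformation method for sensitivity analysis of stochastic chemical reaction networks}. arXiv:1807.09935.

\end{thebibliography}

\end{document}
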